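\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tg}{\mathrm{TG}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ed}{\hfill$\blacksquare$}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Formal trace graphs]{Formal trace graphs and the space of links in a solid torus}
\author{Claude}
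\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57R45, 52C30}
\keywords{Link, trace graph, space of embeddings, trisecant, order type, tetrahedral move}

\begin{document}

\begin{abstract}
Fiedler and Kurlin proved that two links in a solid torus are isotopic exactly when their trace graphs are related by moves of 11 types. We define trace graphs without reference to links, by a condition on triples of points, and prove that the space of links is weakly homotopy equivalent to a space of such graphs. Consequently, isotopy classes of links correspond bijectively to generic graphs modulo moves of 6 types. For every link, each of the 6 types is needed an unbounded number of times. Up to isotopy and twisting, a generic graph is determined by the order types of its horizontal sections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and summary}

When a link in a solid torus rotates about the core, the crossings of its diagram sweep out a graph in a thickened torus, called the trace graph. Fiedler and Kurlin \cite[Theorem~1.4]{FK1} proved that two links are isotopic precisely when their labelled trace graphs are related by an isotopy and by moves of 11 types. Thus they embedded the set of link types into a set of equivalence classes of graphs. Their theorem does not describe the image, does not treat families of links, and does not say which moves are necessary.

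We settle these three questions. We describe the relevant graphs by one inequality-type condition on triples of points, and show that \emph{passing from a link to its trace graph is a weak homotopy equivalence}, see Theorem~\ref{thm:Homotopy}. The theorem of \cite{FK1} corresponds to injectivity on $\pi_0$. We obtain a bijection between link types and graphs modulo 6 moves, and this list cannot be shortened for any link, see Theorem~\ref{thm:Moves}. Moreover, the embedding of the graph in the thickened torus can be replaced by finite combinatorial data, see Theorem~\ref{thm:OrderTypes}. We give no upper bound on the number of moves.

Our condition on triples is the three-dependence of Sinha \cite{Sin}. In a generic horizontal section it describes an allowable sequence of Goodman and Pollack \cite{GP}. The closest earlier result on homotopy types is due to Dobbins \cite{Dob}, who deformed weighted pseudocircle arrangements to vector configurations in rank~3. Our method is different, and it has to allow points to collide and disappear at the extrema of a link.

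Fiedler and Kurlin encoded trace graphs of closed braids in \cite{FK2}. In \cite{FK3} they gave lower bounds for the number of tetrahedral moves between knots of winding number different from $\pm1$. Manturov \cite{Man} recovers pure braids, up to full twists, from their horizontal trisecants. The 6 moves are special cases of Roseman moves, whose independence for general surface diagrams is studied in \cite{Kaw,KOT}. None of these results is used in the proofs of our theorems.

\subsection{Basic definitions}

Put $S^1_z=\R/\Z$ and $V=\R^2\times S^1_z$. A horizontal homothety shrinks any compact family of links into the unit disk times $S^1_z$, so the use of the whole plane is harmless. Let $U\subset\R^2$ be the unit circle, let $n(t)=(\cos t,\sin t)$, and let $\rot_t$ be the rotation of $\R^2$ through the angle $t$. Spaces of smooth maps have the $C^\infty$-topology.

\begin{definition}
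Let $C$ be a finite disjoint union of oriented circles. A \emph{link} is a smooth embedding $K=(P,z):C\to\R^2\times S^1_z$. The \emph{levels} of a smooth map $z:C\to S^1_z$ are the sets $z^{-1}(h)$. If all levels are finite, $z$ is called a \emph{height function}.
\ed
\end{definition}

Orientation preserving reparametrizations of the circles are isotopic to the identity, and all our constructions commute with renumbering the circles. So the statements about isotopy classes also hold for unparametrized oriented links. A prime denotes differentiation along $C$.

\begin{definition}
Let $B$ be the compact surface obtained by cutting $C\times C$ along the diagonal. A point $(p,p)$ gives two boundary points $p^+,p^-$ of $B$, where $p^+$ is the limit of pairs $(q,r)$ with $r$ just after $q$. The \emph{secants} of $z:C\to S^1_z$ are the points of the compact set
$$\Ga_z=\{(p,q): p\ne q,\ z(p)=z(q)\}\cup\{p^\pm : z'(p)=0\}\subset B.$$
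The \emph{reversal} $\si\mapsto\bar\si$ swaps $(p,q)$ with $(q,p)$ and $p^+$ with $p^-$. For a smooth scalar or vector function $F$ on $C$, define the continuous function $\delta F$ on $B$ by
$$\delta F(p,q)=\frac{F(q)-F(p)}{\dist(p,q)},\qquad \delta F(p^\pm)=\pm F'(p).$$
Here $\dist$ is a metric on $C$ that equals arc length at short distances.
\ed
\end{definition}

A pair $(P,z)$ is a link if and only if $\delta P$ has no zeros on $\Ga_z$.

\subsection{Formal trace graphs}

\begin{definition}
\label{def:Formal}
A \emph{formal trace graph} $G=(z,e)$ consists of a height function $z$ and a continuous map $e:\Ga_z\to U$ with $e(\bar\si)=-e(\si)$ that satisfies the following \emph{triangle condition}:
\begin{itemize}
\item for distinct points $p,q,r$ of one level, the vectors $e(p,q)$, $e(q,r)$, $e(r,p)$ do not lie in an open half-circle.
\end{itemize}
The \emph{trace graph} of a link $K=(P,z)$ with finite levels is $\tg(K)=(z,\delta P/|\delta P|)$.

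For a set $\cZ$ of height functions, let $\cL(\cZ)$ and $\cG(\cZ)$ be the spaces of links and of formal trace graphs with $z\in\cZ$. A basic open set in $\cG(\cZ)$ consists of all $(z,e)$ such that $z$ lies in a given open subset of $\cZ$ and the graph of $e$ lies in a given open subset of $B\times U$.
\ed
\end{definition}

The triangle condition holds for $\tg(K)$ because the sides of a triangle add up to zero. A secant $(p,q)$ is seen as a crossing of the rotating link at the moment when $e(p,q)$ becomes the direction of projection. So $\tg(K)$ records the labels, the height and the time coordinate of the graph in \cite{FK1}, and forgets its third coordinate.

If $z$ is a Morse function with distinct critical values, then $\Ga_z$ is a smooth curve with boundary. The ordered triples of distinct points lying in one level also form a smooth curve, on which we put
$$\De(p,q,r)=\det\big(e(p,q),e(p,r)\big).$$
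Near an extremum $p$ we use a positively oriented coordinate $u$ on $C$ with $z=z(p)\pm u^2$.

\begin{definition}
\label{def:Generic}
A formal trace graph is \emph{generic} if Conditions (G1)--(G4) hold.
\begin{itemize}
\item[(G1)] The function $z$ is Morse and has distinct critical values.
\item[(G2)] The map $e$ is smooth on the interior of $\Ga_z$. At each extremum the function $\tau(u)=\sgn(u)\,e(-u,u)$ extends smoothly across $u=0$.
\item[(G3)] The zeros of $\De$ are simple, and their set is invariant under permutations of $p,q,r$. They are called \emph{trisecants}. Two different unordered trisecants have at most one common point.
\item[(G4)] If $p$ is an extremum and $q\neq p$ is in its level, then $e(p,q)\ne\pm e(p^+)$, and the derivative of $e$ along $\Ga_z$ at $(p,q)$ is nonzero.
\end{itemize}
An \emph{isotopy} is a smooth 1-parameter family of generic graphs. A link is \emph{generic} if its trace graph is.
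\ed
\end{definition}

We use 6 of the moves in \cite[Figure~11]{FK1} and keep their numbers. They are made precise in Definition~\ref{def:Moves}.
\begin{itemize}
\item[(i)] \emph{Tetrahedral move}: four trisecants pass through a quadrisecant.
\item[(iii)] \emph{Intersected cusp}: one trisecant is born at an extremum.
\item[(vi)] \emph{Horizontal cusp}: a maximum and a minimum are born.
\item[(vii)] \emph{Mixed tangency}: a maximum passes the level of a minimum.
\item[(viii)] \emph{Extreme tangency}: two maxima, or two minima, swap their heights.
\item[(xi)] \emph{Trihedral move}: two trisecants are born.
\end{itemize}
The other 5 moves of \cite{FK1} only concern marked vertices of degree~2, and they are isotopies in our sense. That observation is easy; the point of part (b) below is that nothing else can be discarded.

\begin{theorem}
\label{thm:Homotopy}
For every set $\cZ$ of height functions, the map $\tg:\cL(\cZ)\to\cG(\cZ)$ is a weak homotopy equivalence. In particular, the space of all links $C\to V$ is weakly homotopy equivalent to $\cG(\cZ_0)$, where $\cZ_0$ consists of the maps having no point at which all derivatives vanish.
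\end{theorem}

Other choices of $\cZ$ give the same statement for closed braids, for links with a bounded number of extrema, and for the strong isotopy of \cite{FK1}.

\begin{theorem}
\label{thm:Moves}
{\bf (a)} The map $\tg$ induces a bijection from the isotopy classes of links in $V$ onto the set of all generic formal trace graphs modulo isotopy and the $6$ moves. Every generic formal trace graph can be turned into the trace graph of a link by isotopy and moves \textup{(i), (iii), (xi)}. For isotopic generic links, all intermediate graphs can be chosen to be trace graphs of links.

\smallskip\noindent
{\bf (b)} Fix a link $K$, one of the $6$ types of moves and an integer $N$. There are generic links $K_0,K_1$ isotopic to $K$ such that every sequence of isotopies and moves from $\tg(K_0)$ to $\tg(K_1)$ contains at least $N$ moves of this type.
\end{theorem}

By the triangle condition, every trisecant has a unique \emph{middle} point $q$, characterized by $e(p,q)=e(q,r)$. The \emph{order type} of a level consists of the signs of $\De$ on its triples and the middle points of its trisecants. For a generic graph it changes at only finitely many heights. The $l$-th \emph{twist} of $(z,e)$ is $(z,\rot_{2\pi lz}\,e)$. For links this is the $l$-th power of the Dehn twist of $V$ along a meridional disk.

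\begin{theorem}
\label{thm:OrderTypes}
Suppose that two generic formal trace graphs have the same height function and the same order type in each level. Then the first is isotopic, without any moves, to a twist of the second. In particular, the order types of the levels of a generic link determine its isotopy class up to twisting.
\end{theorem}

\begin{example}
{\bf (a)} The triangle condition cannot be omitted from Theorem~\ref{thm:Homotopy}. For the closed Borromean 3-braid, $e$ has degree 0 on each circle of $\Ga_z$. Without the condition, it could be deformed to the map $e$ of the trivial braid.

\noindent
{\bf (b)} Moves are needed for the surjectivity in Theorem~\ref{thm:Moves}a. Ringel's arrangement of 9 pseudolines \cite{Rin} gives a simple allowable sequence whose order type is not that of any 9 points in the plane. Take 9 monotonic strands and a constant $e$ given by this sequence. The resulting graph is generic and has no trisecants. An isotopy preserves its order type, so it is not isotopic to the trace graph of any link.
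\end{example}

\subsection{Scheme of proofs}

In section~\ref{sect:Acute} we associate to a formal trace graph a nonempty convex set of links. This gives a left homotopy inverse of $\tg$.

In section~\ref{sect:Straightening} we approximate formal trace graphs by double curves of surfaces. An averaging operator deforms these surfaces to links, which proves Theorem~\ref{thm:Homotopy}.

In section~\ref{sect:Moves} we put paths of surfaces in general position and deduce Theorem~\ref{thm:Moves}a. Theorems~\ref{thm:Moves}b and \ref{thm:OrderTypes} are proved in sections~\ref{sect:Necessity} and \ref{sect:OrderTypes}.

\section{From formal trace graphs to links}
\label{sect:Acute}

\subsection{Families of formal trace graphs}

Let $X$ be a compact polyhedron and let $z_x$, $x\in X$, be a continuous family of height functions. By Rolle's theorem the set
$$\Ga=\{(x,\si):\si\in\Ga_{z_x}\}\subset X\times B$$
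is closed, hence compact. A map $x\mapsto(z_x,e_x)$ into $\cG(\cZ)$ is continuous exactly when the maps $e_x$ form a continuous map $e:\Ga\to U$. We then call $(z,e)$ a \emph{family} over $X$.

Put $Y=X\times S^1_z$. For $y=(x,h)$, let $L_y=z_x^{-1}(h)$ and let $\Ga_y$ be the finite set of secants in this level. We use two facts repeatedly.
\begin{itemize}
\item By compactness, an open subset of $\Ga$ containing $\Ga_y$ also contains $\Ga_{y'}$ for all $y'$ near $y$.
\item If a function $\psi$ on $Y$ is smooth in $h$, then
\begin{equation}
\label{eq:Cutoff}
\delta\big(\psi(x,z_x(\cdot))\,F\big)=\psi(y)\,\delta F\quad\text{on }\Ga_y.
\end{equation}
At $p^\pm$ this holds because $z_x'(p)=0$.
\end{itemize}
All cutoff functions below are sums of products of a continuous function of $x$ and a smooth function of the remaining variables.

\subsection{Links acute to a formal trace graph}

\begin{definition}
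A smooth map $P:C\to\R^2$ is \emph{acute} to $(z,e)$ if $\ip{\delta P(\si)}{e(\si)}>0$ for all $\si\in\Ga_z$.
\ed
\end{definition}

Acute maps form a convex cone, and $(P,z)$ is a link for each of them.

\begin{proposition}
\label{prop:Acute}
For every family $(z,e)$ over $X$ there is a continuous family of maps $P_x$ acute to $(z_x,e_x)$. It can be chosen to extend any such family given over a subpolyhedron $X_0\subset X$.
\end{proposition}

\begin{proof}
Fix $y=(x,h)\in Y$. Choose a smooth map $P$ such that $P'(p)=e(p^+)$ at the critical points in $L_y$ and
$$P(p)=\sum_{r\in L_y\setminus\{p\}}e(r,p)\qquad\text{for all }p\in L_y.$$
For distinct $p,q\in L_y$ we get
$$\ip{P(q)-P(p)}{e(p,q)}=2+\sum_{r\ne p,q}\ip{e(p,r)+e(r,q)}{e(p,q)}.$$
Suppose that a term of the sum is negative. Then $v=e(p,r)+e(r,q)$ is nonzero and has a positive scalar product with each of $e(p,r)$, $e(r,q)$, $e(q,p)$. This contradicts the triangle condition.

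Hence $\ip{\delta P}{e}>0$ on $\Ga_y$, and therefore on $\Ga_{y'}$ for $y'$ near $y$. By \eqref{eq:Cutoff}, a partition of unity on $Y$ glues finitely many such maps into an acute family.

An acute family over $X_0$, composed with a retraction of a neighbourhood onto $X_0$, stays acute near $X_0$. A cutoff function on $X$ joins it to the family just constructed.
\end{proof}

\section{Straightening formal trace graphs}
\label{sect:Straightening}

\subsection{Close families are homotopic}

The triangle condition is neither open nor convex, so we cannot simply interpolate between two close families. Instead we round both of them to the same family.

\begin{lemma}
\label{lem:Rounding}
For every family $(z,e)$ over $X$ there is $\eta>0$ with the following property. If $(z,\tilde e)$ is a family and the angle between $e$ and $\tilde e$ is everywhere at most $\eta$, then the two families are homotopic with $z$ fixed.
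\end{lemma}

\begin{proof}
We may assume that $\Ga\neq\emptyset$. The set $D=\{(y,e(\si)):\si\in\Ga_y\}$ is compact and has finite fibres over $Y$. Give $Y\times U$ a product metric. The function $\max_{v}\dist((y,v),D)$ is continuous and positive on $Y$. Take a positive $\eta$ below its minimum and put
$$\rho_y(t)=\max\{0,\ \dist((y,n(t)),D)-\eta\},\qquad
\phi_y(t)=\pi\,\frac{\int_0^t\rho_y}{\int_0^\pi\rho_y}.$$
The function $\rho_y$ is $\pi$-periodic. So $\phi_y$ is nondecreasing, is continuous in $(y,t)$, and satisfies $\phi_y(t+\pi)=\phi_y(t)+\pi$.

Define $\Phi^s_y:U\to U$ by $n(t)\mapsto n((1-s)t+s\phi_y(t))$. For $0\le s<1$ this is a homeomorphism commuting with $v\mapsto-v$. It takes open half-circles to open half-circles, so applying it to all secants in $\Ga_y$ preserves the triangle condition. The condition is closed, so the same holds for $s=1$.

Thus $e$ is homotopic to $\Phi^1\circ e$, and $\tilde e$ to $\Phi^1\circ\tilde e$. These two families coincide, because $\Phi^1_y$ is constant on the arc of radius $\eta$ around $e(\si)$ for every $\si\in\Ga_y$.
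\end{proof}

\subsection{Admissible surfaces and their averages}

\begin{definition}
\label{def:Surface}
A smooth function $g$ with $g(t+\pi)=-g(t)$ is a \emph{wave} if it has exactly two zeros modulo $2\pi$ and they are simple. Its \emph{direction} is the vector $v\in U$ such that $g(t)$ has the sign of $\ip{v}{n(t)}$ for all $t$.

An \emph{admissible surface} $S=(z,f)$ consists of smooth maps $z:C\to S^1_z$ and $f:C\times\R\to\R$ such that
\begin{itemize}
\item $f(p,t+\pi)=-f(p,t)$;
\item for each $\si\in\Ga_z$, the function $t\mapsto\delta f(\si,t)$ is a wave.
\end{itemize}
If $z$ is a height function, put $\tg(S)=(z,e)$, where $e(\si)$ is the direction of this wave.
\ed
\end{definition}

Admissibility is an open condition. The triangle condition holds for $\tg(S)$, since $f(p,t)<f(q,t)<f(r,t)<f(p,t)$ is impossible. Geometrically, $\tg(S)$ describes the double curve of the surface $(p,t)\mapsto(f(p,t),z(p),t)$ in a thickened torus.

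We identify a link $(P,z)$ with the admissible surface $f(p,t)=\ip{P(p)}{n(t)}$, which is its diagram surface in the terminology of \cite{FK1}. Both have the same trace graph.

For real $\la\ge0$ put $c_\la=\big(\int_0^{2\pi}|\cos\xi|^{\la+1}d\xi\big)^{-1}$ and
$$A_\la g(t)=c_\la\int_0^{2\pi}|\cos(t-\xi)|^\la\cos(t-\xi)\,g(\xi)\,d\xi.$$
If $g(t+\pi)=-g(t)$, then $A_\la g$ is the convolution of $g$ with the probability density proportional to $\cos^{\la+1}\xi$ on $[-\pi/2,\pi/2]$. With $A_\infty g=g$, the map $(\la,g)\mapsto A_\la g$ is therefore continuous for $\la\in[0,\infty]$. At the other end, $A_0g$ is a linear combination of $\cos t$ and $\sin t$.

The next lemma is an elementary relative of the variation diminishing property of de la Vall\'ee Poussin means, due to P\'olya and Schoenberg \cite{PS}.

\begin{lemma}
\label{lem:Wave}
Let $g\not\equiv0$ be smooth, with $g(t+\pi)=-g(t)$. Suppose that, for some $\theta$, we have $g(t)\cos(t-\theta)\ge0$ for all $t$. Then $A_\la g$ is a wave for every finite $\la\geq0$.
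\end{lemma}

\begin{proof}
We have
$$\frac{d}{dt}A_\la g(t)=-(\la+1)c_\la\int_0^{2\pi}|\cos(t-\xi)|^\la\sin(t-\xi)\,g(\xi)\,d\xi.$$
The function $\cos(\xi-\theta)$ is a linear combination of $\cos(t-\xi)$ and $\sin(t-\xi)$. So a multiple zero $t$ of $A_\la g$ would give
$$\int_0^{2\pi}|\cos(t-\xi)|^\la\cos(\xi-\theta)\,g(\xi)\,d\xi=0.$$
This is impossible, since the integrand is nonnegative and is positive on some interval.

The same argument applies to $g_s(t)=(1-s)g(t)+s\cos(t-\theta)$ for $0\le s\le1$. Hence the number of zeros of $A_\la g_s$ does not depend on $s$. Finally, $A_\la g_1$ is a positive multiple of $\cos(t-\theta)$.
\end{proof}

We let $A_\la$ act on $f(p,t)$ in the variable $t$, so it commutes with $\delta$. By Lemma~\ref{lem:Wave}, any admissible surface $S=(z,f)$ is joined to a link by the path of admissible surfaces
\begin{equation}
\label{eq:Path}
A_\la S=(z,A_\la f),\qquad \infty\ge\la\ge0.
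\end{equation}

\begin{proposition}
\label{prop:Straightening}
Every family $(z,e)$ over $X$ is homotopic, with $z$ fixed, to the family of trace graphs of a continuous family of links.
\end{proposition}

\begin{proof}
Let $\Omega\subset Y\times\R/2\pi\Z$ be the open set of pairs $(y,t)$ such that $\ip{e(\si)}{n(t)}\ne0$ for all $\si\in\Ga_y$. For each $y$, only finitely many $t$ are excluded.

For $(y,t)\in\Omega$ and $p,q\in L_y$, write $p\prec q$ if $\ip{e(p,q)}{n(t)}>0$. The triangle condition forbids cycles of length 3, so $\prec$ is a linear order. Take a smooth $F:C\to\R$ that is increasing on $(L_y,\prec)$ and whose derivative at each critical point $p\in L_y$ has the sign of $\ip{e(p^+)}{n(t)}$. Then
$$\delta F(\si)\,\ip{e(\si)}{n(t)}>0\quad\text{for all }\si\in\Ga_y,$$
and this persists in a neighbourhood of $(y,t)$.

Choose countably many such functions $F_j$, with cutoffs $\psi_j\ge0$ supported in the corresponding neighbourhoods, so that the sets $\{\psi_j>0\}$ cover $\Omega$. If $\varepsilon_j>0$ decrease fast enough, the series
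$$\hat f_x(p,t)=\sum_j\varepsilon_j\,\psi_j(x,z_x(p),t)\,F_j(p)$$
converges with all derivatives, uniformly in $x$. Put $f_x(p,t)=\hat f_x(p,t)-\hat f_x(p,t+\pi)$. By \eqref{eq:Cutoff}, for every $(x,\si)\in\Ga$ we have
$$\delta f_x(\si,t)\,\ip{e_x(\si)}{n(t)}\ge0,$$
with equality for only finitely many $t$ modulo $2\pi$.

By Lemma~\ref{lem:Wave}, the surfaces $(z_x,A_\la f_x)$ are admissible for $0\le\la<\infty$. Their trace graphs $(z,e^\la)$ are mutually homotopic families, and $(z,e^0)$ comes from a family of links. By Lemma~\ref{lem:Rounding}, it remains to show that $e^\la\to e$ uniformly as $\la\to\infty$.

Let $e_x(\si)=n(\theta)$. There are $t_1<\theta+\pi/2<t_2$, arbitrarily close together, with $\delta f_x(\si,t_1)>0>\delta f_x(\si,t_2)$. The same inequalities hold for $A_\la f$ in a neighbourhood of $(x,\si)$ and for all large $\la$. There the wave has its descending zero in $(t_1,t_2)$, so its direction is within $t_2-t_1$ of $n(\theta)$. Compactness of $\Ga$ finishes the proof.
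\end{proof}

\subsection{The homotopy type of the space of trace graphs}

\begin{proof}[Proof of Theorem~\ref{thm:Homotopy}]
Let $\cP$ be the space of triples $(z,e,P)$, where $(z,e)\in\cG(\cZ)$ and $P$ is acute to $(z,e)$. By Proposition~\ref{prop:Acute}, applied to disks and their boundaries, the projection $\cP\to\cG(\cZ)$ is a weak homotopy equivalence.

Define $i:\cL(\cZ)\to\cP$ by $i(P,z)=(\tg(P,z),P)$, and define $r:\cP\to\cL(\cZ)$ by forgetting $e$. Then $r\circ i$ is the identity. It suffices to prove that $i$ is a weak homotopy equivalence.

Let $\alpha$ be a map from a sphere to $\cP$. Proposition~\ref{prop:Straightening} deforms its projection to $\tg\circ\beta$, where $\beta$ maps to $\cL(\cZ)$. Proposition~\ref{prop:Acute} lifts this deformation to a homotopy from $\alpha$ to $i\circ\beta$. In particular, $i$ is bijective on $\pi_0$.

If $r\circ\alpha$ is null-homotopic, then so is $\beta=r\circ i\circ\beta$, and hence so is $\alpha$. Thus $r$ is injective on homotopy groups. Since $r\circ i$ is the identity, $r$ and $i$ induce inverse isomorphisms.

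For the last statement, note that $\cZ_0$ is open and consists of height functions. By Thom's transversality theorem, a family of links over a $k$-disk has arbitrarily small perturbations for which $z',\dots,z^{(k+2)}$ have no common zero. So the inclusion of $\cL(\cZ_0)$ into the space of all links is a weak homotopy equivalence.
\end{proof}

The proof also identifies the inverse of $\tg$ on $\pi_0$. It takes a formal trace graph to the class of any link acute to it.

\section{Moves on generic trace graphs}
\label{sect:Moves}

\subsection{Degenerations of admissible surfaces}

Let $S=(z,f)$ be admissible. A \emph{$d$-secant} of $S$ is a formal sum $p_1+\dots+p_d$ of points of $C$, together with an angle $t\in\R/\pi\Z$, such that
\begin{itemize}
\item the curve $p\mapsto(f(p,t),z(p))$ has the same value at all $p_j$;
\item its first $m-1$ derivatives vanish at each point of multiplicity $m$.
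\end{itemize}
For $d\ge2$ the points determine $t$. By Rolle's theorem, a limit of $d$-secants is a $d$-secant. Since waves have simple zeros, $\dot f=\partial f/\partial t$ takes distinct values at distinct points of a $d$-secant.

A 3-secant with distinct points is a solution of 4 equations in $(p_1,p_2,p_3,t)$. Up to sign, their Jacobian is
$$J=\det\big(z'(p_j),\ f'(p_j,t),\ z'(p_j)\dot f(p_j,t)\big)_{j=1,2,3}.$$

\begin{definition}
\label{def:Events}
An \emph{event} on an admissible surface is one of the following:
\begin{itemize}
\item[(i)] a 4-secant with distinct points;
\item[(iii)] a 3-secant $2p+q$ with $p\ne q$;
\item[(vi)] a point with $z'=z''=0$;
\item[(vii)] a maximum and a minimum in one level;
\item[(viii)] two maxima or two minima in one level;
\item[(xi)] a 3-secant with distinct points and $J=0$. \ed
\end{itemize}
\end{definition}

The remaining singularities in \cite{FK1} are the cubic tangency, the ramphoidal cusp, the tangent triple point and two horizontal triple points. The first two involve no 3-secants, and $J\ne0$ for the last three. So they are not events.

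\begin{lemma}
\label{lem:NoEvents}
An admissible surface has a generic trace graph if and only if it has no events.
\end{lemma}

\begin{proof}
Condition (G1) means that events (vi)--(viii) are absent. Assume it. Then (G2) follows from the implicit function theorem. At an extremum we apply that theorem to the wave $(f(u,t)-f(-u,t))/2u$.

We have $\De(p,q,r)=0$ exactly when the waves $f(q,\cdot)-f(p,\cdot)$ and $f(r,\cdot)-f(p,\cdot)$ have a common zero, that is, when $p+q+r$ is a 3-secant. This zero of $\De$ is simple exactly when the zeros of the two waves move with different speeds along the curve of triples, that is, when $J\ne0$. Two 3-secants with two common points form a 4-secant. So (G3) means that (i) and (xi) are absent.

Let $p$ be an extremum, let $q\neq p$ lie in its level, and let $f(p,t)=f(q,t)$. Each of the two requirements of (G4) is equivalent to $f'(p,t)\ne0$. So (G4) means that (iii) is absent.
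\end{proof}

\subsection{The surface of a generic trace graph}

\begin{lemma}
\label{lem:Classes}
Fix a level of a generic formal trace graph and an angle $t$. Write $p\sim q$ if $p=q$ or $\ip{e(p,q)}{n(t)}=0$. This is an equivalence relation with at most $3$ points in each class. For $p\not\sim q$, the sign of $\ip{e(p,q)}{n(t)}$ depends only on the classes of $p$ and $q$, and orders the classes linearly.
\end{lemma}

\begin{proof}
The first claim follows from (G3). Suppose that $p\sim\tilde p$, and that $e(p,q)$ and $e(q,\tilde p)$ both have a positive product with $n(t)$. After a small change of $t$, so does $e(\tilde p,p)$. This contradicts the triangle condition. The same condition forbids cycles of three classes.
\end{proof}

\begin{lemma}
\label{lem:Lifting}
Every generic formal trace graph is the trace graph of an admissible surface.
\end{lemma}

\begin{proof}
Put $g_\si(t)=\ip{e(\si)}{n(t)}$. Call $f$ \emph{adapted} at $(h,t)$ if, for all secants $\si$ at height $h$,
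\begin{itemize}
\item $\sgn\delta f(\si,t)=\sgn g_\si(t)$;
\item if $g_\si(t)=0$, the $t$-derivatives of these two functions have the same sign.
\end{itemize}
By \eqref{eq:Cutoff}, these conditions survive gluing by a partition of unity in $(h,t)$. They also survive the replacement of $f$ by $f(p,t)-f(p,t+\pi)$. So it suffices to find $f$ adapted near a given $(h_0,t_0)$.

We only need to define $f$ on small arcs around the points at height $h_0$. By Lemma~\ref{lem:Classes}, the secants joining different classes can be handled by adding large constants in the order of the classes. So consider a single class. We look for $f$ in the form $\ip{P}{n(t)}$.

\emph{A class $\{p\}$.} If $p$ is regular, put $P=0$. If $p$ is an extremum, put $P(u)=u\tau(u)$, with $\tau$ from (G2).

\emph{A class $\{p,q\}$ or $\{p,q,r\}$.} By (G1) we may assume that only $p$ can be an extremum. Below, $p,q,r$ also denote nearby points at a common height. Put $P=0$ near $q$. For two points, put $P(p)=e(q,p)$. For three points, define $a$ and $b$ off the trisecant by
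$$e(q,r)+a\,e(r,p)+b\,e(p,q)=0.$$
They are positive by the triangle condition. By Cramer's rule and (G3), they are quotients of functions with simple zeros, so they extend to smooth positive functions. Put $P(r)=e(q,r)$ and $P(p)=b\,e(q,p)$. In both cases $\delta P$ is a positive multiple of $e$ on all secants joining different arcs.

If $p$ is an extremum, it remains to check the secants $(-u,u)$ and $p^\pm$. By (G4), both $f'(p,t_0)$ and $\ip{e(p^+)}{n(t_0)}$ are nonzero, and we need them to have the same sign. For small $u>0$, the functions $f(-u,\cdot)$ and $f(u,\cdot)$ have different zeros near $t_0$. For $t$ between these zeros, $f(q,t)=0$ lies strictly between $f(-u,t)$ and $f(u,t)$. The signs on the two secants through $q$ are already correct. The triangle condition for $-u,q,u$ now forces $\ip{e(-u,u)}{n(t)}$ to have the sign of $f(u,t)-f(-u,t)$, as required.
\end{proof}

The functions $f$ with a given trace graph form a convex set. So a generic formal trace graph has a position in the thickened torus that is well defined up to isotopy.

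\subsection{Regular families and the six moves}

In a smooth family $S_s$, $s\in[0,1]$, each event of Definition~\ref{def:Events} is given by a system with as many equations as unknowns. The unknowns are $s$, the points involved and, for (i), (iii), (xi), the angle $t$.

Event (iii) needs one more piece of notation. Write two points near $p$ as $m\pm\sqrt v$. For $F=z$ and $F=f(\cdot,t)$, the functions
$$F_0=\frac{F(m+\sqrt v)+F(m-\sqrt v)}2,\qquad F_1=\frac{F(m+\sqrt v)-F(m-\sqrt v)}{2\sqrt v}$$
extend smoothly across $v=0$, since a smooth even function is a smooth function of the square. The 3-secants near $2p+q$ are the solutions with $v\ge0$ of
\begin{equation}
\label{eq:Cusp}
z_1=f_1=0,\qquad z_0=z(q),\qquad f_0=f(q,t).
\end{equation}
The event itself corresponds to $v=0$. Let $\tilde J$ be the Jacobian of \eqref{eq:Cusp} in $(t,m,v,q)$.

\begin{definition}
\label{def:Moves}
A smooth family of admissible surfaces is \emph{regular} if it has finitely many events, they occur at distinct moments $s\in(0,1)$, and
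\begin{itemize}
\item each event is a nondegenerate solution of its system;
\item the level of an event contains no critical points and no 3-secants except those required by the event;
\item $\tilde J\ne0$ at each event (iii).
\end{itemize}
A \emph{move} is the change of $\tg(S_s)$ as a regular family passes one event, in either direction.
\ed
\end{definition}

These conditions give the local changes listed in the introduction.
\begin{itemize}
\item At (i), four trisecants meet and all of them persist.
\item At (iii), the solution of \eqref{eq:Cusp} is a smooth function of $s$ with $dv/ds\ne0$. So exactly one trisecant is born or dies, and it has $J\ne0$.
\item At (xi), two trisecants are born or die at a fold.
\item At (vi), (vii) and (viii), the curve $\Ga_z$ changes, respectively, by the birth or death of a small arc, by the birth or death of a small circle, and by a saddle surgery. Each change occurs twice, because of the reversal.
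\end{itemize}

\begin{lemma}
\label{lem:Regular}
A smooth family of admissible surfaces with no events at $s=0,1$ can be approximated by a regular family with the same ends. A family of links can be approximated in this way by a family of links. Generic links are dense.
\end{lemma}

\begin{proof}
Consider the perturbations
$$z+s(1-s)\,\zeta(p),\qquad f+s(1-s)\,\ip{Q(p)}{n(t)},$$
where $\zeta$ and $Q$ are small trigonometric polynomials of a fixed large degree on each circle. They take links to links. For $0<s<1$, at any 8 distinct points, they vary independently the 3-jets of $z$ and the 3-jets of $f(\cdot,t)$ for any two values of $t$ that differ modulo $\pi$. By Sard's theorem, for almost all $(\zeta,Q)$, a given system of independent equations on these jets is satisfied transversally. In particular, it has no solutions if it is \emph{overdetermined}, that is, has more equations than unknowns.

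All our equations, except $J=0$ and $\tilde J=0$, are independent linear conditions on the jets. Here two multisecants with the same angle and a common point are regarded as one multisecant. The system of an event becomes overdetermined after any of the following additions:
\begin{itemize}
\item a further zero of $z'$ in its level, counted with multiplicity;
\item a further point on its multisecant, counted with multiplicity;
\item a new 3-secant in its level;
\item a second event in another level at the same moment.
\end{itemize}
Indeed, a new point in the level brings one unknown and one equation on $z$. Beyond this, each of the first two additions brings one equation, and the third brings two equations and at most one unknown. The fourth joins two square systems that share the unknown $s$.

We may therefore assume that a 3-secant has at most one critical point, and that this point is nondegenerate. Then the two nonlinear equations can be solved for a derivative of $f$ that occurs in no other equation. If $p_2,p_3$ are regular, the coefficient of $f'(p_1,t)$ in $J$ is
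$$\pm z'(p_2)z'(p_3)\big(\dot f(p_2,t)-\dot f(p_3,t)\big)\ne0.$$
At an event (iii), the coefficient of $f'''(p,t)$ in $\tilde J$ is
$$\pm\tfrac16\, z''(p)z'(q)\big(\dot f(p,t)-\dot f(q,t)\big)\ne0.$$
So the count above also applies to event (xi). Moreover, $J=0$ for a triple in an event (i) and $\tilde J=0$ at an event (iii) are overdetermined. Thus almost every perturbation has all the required properties, except possibly finiteness.

A limit of events is again an event, so there are none near $s=0,1$. The events are isolated solutions, so they can accumulate only where some of their points collide. Such a limit is a point with $z'=z''=z'''=0$, a 4-secant with a multiple point, a 3-secant $3p$, or an event (iii) approached by events (xi). The first three are overdetermined. The last is impossible, because $J\ne0$ for the trisecants near an event (iii).

Without the unknown $s$, every event is overdetermined. This proves the density of generic links.
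\end{proof}

\begin{proposition}
\label{prop:Components}
Two generic formal trace graphs are related by isotopies and moves if and only if they lie in the same path component of $\cG(\cZ_0)$.
\end{proposition}

\begin{proof}
Isotopies and moves are paths in $\cG(\cZ_0)$. Conversely, let $G_0,G_1$ lie in one path component. By Lemma~\ref{lem:Lifting}, $G_j=\tg(S_j)$ for admissible surfaces $S_j$. The paths \eqref{eq:Path} join these surfaces to the links $A_0S_j$, whose trace graphs again lie in one path component. By Theorem~\ref{thm:Homotopy} the two links are isotopic.

So $S_0$ and $S_1$ are joined by a path of admissible surfaces. We may take it smooth, because admissibility is open. Now apply Lemmas~\ref{lem:Regular} and \ref{lem:NoEvents}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Moves}a]
The bijection follows from Theorem~\ref{thm:Homotopy}, Proposition~\ref{prop:Components} and the density of generic links.

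For a generic graph $G=\tg(S)$, extend the path \eqref{eq:Path} by a short segment ending at a generic link, and approximate the result by a regular family. The height function stays close to that of $G$, so it remains Morse with distinct critical values. Hence only moves (i), (iii), (xi) occur. The last assertion is Lemma~\ref{lem:Regular} for families of links.
\end{proof}

\section{Every move is needed for every link}
\label{sect:Necessity}

\subsection{Six functions on generic trace graphs}

For a secant $(p,q)$ with both points on one circle of $C$, let $a(p,q)\in\Z$ be the integral of $dz$ along the positive arc from $p$ to $q$. This is an integer version of the homological marking of \cite{FK3}. It is constant under deformations, and $a(p,q)+a(q,p)$ is the winding number $w$ of the circle.

Fix an integer $k$ larger than $|w|$ for all circles. Call an ordered trisecant $T=(p,q,r)$ \emph{special} if it lies on one circle, $q$ is its middle point and $a(p,q)=a(q,r)=k$. The reversed triple is then not special. The values of $a$ on ordered pairs from $T$ are among $k$, $2k$, $2k-w$, $w-k$, $w-2k$, $2w-2k$, and none of these is zero.

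Orient the curve of ordered triples as a fibre of the map $(z(q)-z(p),\,z(r)-z(p))$. Let $\sgn T$ be the sign of the derivative of $\De$ at $T$. With $v=e(p,q)$, put
$$\ind T=\sum_{b\notin T}\sgn\big(z'(b)\det(v,e(p,b))\big)
+\sum_{b\in T,\ z'(b)=0}\sgn\big(z''(b)\det(v,e(b^+))\big),$$
where $b$ runs over the level of $T$. By Lemma~\ref{lem:Classes}, the point $p$ in $e(p,b)$ can be replaced by $q$ or $r$. For an extremum $p$, similarly put
$$\ind p=\sum_{b\ne p}\sgn\big(z'(b)\det(e(p^+),e(p,b))\big).$$
For a link, these indices count with signs the strands on the two sides of a horizontal line. Weighting triple points by an index imitates the formulas of Shumakovich \cite{Shu} for Arnold's strangeness.

\begin{definition}
For a generic formal trace graph, let
\begin{itemize}
\item $I_{\rm i}$ be the sum of $\sgn T\cdot\ind T$ over the special trisecants;
\item $I_{\rm iii}$ be the sum of $\ind p$ over the maxima minus the sum over the minima;
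\item $I_{\rm vi}$ be the number of extrema;
\item $I_{\rm vii}$ be the least number of points in a regular level;
\item $I_{\rm viii}$ be the number of circles in $\Ga_z$ on which $e$ has nonzero degree;
\item $I_{\rm xi}$ be the number of special trisecants. \ed
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:Invariants}
Each of these functions changes by at most $8$ under the move with the same number. It is invariant under isotopy and under the other $5$ moves.
\end{lemma}

\begin{proof}
\textbf{Cases vi and vii.} The claim for $I_{\rm vi}$ is clear. Consider the cyclic sequence of sizes of regular levels. Move (vi) replaces an entry $c$ by $c,c+2,c$. Move (viii) does not change the sequence, and move (vii) replaces $c+2,c,c+2$ by $c+2,c+4,c+2$. This gives the claim for $I_{\rm vii}$.

\smallskip\noindent
\textbf{Case viii.} Move (vi) creates only arcs. Move (vii) creates circles on which $e$ is almost constant. Move (viii) involves at most 4 components on each side. Otherwise $(\Ga_z,e)$ changes by a continuous deformation.

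\smallskip\noindent
\textbf{Case xi.} Trisecants are born only in moves (iii) and (xi). The one born in move (iii) has two points joined by a short arc with $a=0$, so it is not special.

\smallskip\noindent
\textbf{Case i.} Under an isotopy, $\ind T$ could jump only when the level of $T$ contains an extremum $b$. If $b\notin T$, the two points near $b$ have opposite signs of $z'$ and equal signs of the determinant, so their terms cancel.

Let $b\in T$, and suppose that at a nearby moment $T$ passes through the point $u\ne0$ near $b$. Then the point $-u$ contributes
$$\sgn\big(z'(-u)\det(v,e(u,-u))\big)=\sgn\big(z''(b)\det(v,\tau(u))\big).$$
By (G4), this equals the term of $b$ in the second sum. So $\ind T$ is constant under isotopy.

Trisecants not involved in an event lie in other levels and keep their signs and indices. The trisecant born in move (iii) is not special. The two trisecants born in move (xi) have equal markings and indices. Their signs are opposite, since they are consecutive simple zeros of $\De$. Move (i) changes one term in the index of each of 4 trisecants.

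\smallskip\noindent
\textbf{Case iii.} By (G4), all terms of $\ind p$ are constant under isotopy and under moves (i) and (xi). In moves (vii) and (viii), the two points near the other extremum cancel as above, because the level of the event has no 3-secants. Move (iii) changes one term.

In move (vi), a maximum $p_1$ and a minimum $p_2$ are born at a point $p$. We show that $\ind p_1=\ind p_2$. Choose $t_0$ with $n(t_0)=\rot_{\pi/2}\,e(p^+)$, and choose $t_j$ near $t_0$ in the same way for $p_j$. Then $f'(p_j,t_j)=0$, and $\det(e(p_j^+),e(p_j,b))$ has the sign of $f(b,t_j)-f(p_j,t_j)$.

The level of $p$ has no 3-secants. So $f''(p,t_0)\ne0$, and $f(b,t_0)\ne f(p,t_0)$ for the other points $b$ of the level. Hence the points far from $p$ contribute equally to both indices. The level of $p_j$ has exactly one further point near $p$, and for both $j$ it contributes $\sgn(z'''(p)f''(p,t_0))$.
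\end{proof}

\subsection{Clasps and long fingers}

\begin{proof}[Proof of Theorem~\ref{thm:Moves}b]
We may assume that $K$ is generic. By Lemma~\ref{lem:Invariants}, it suffices to find pairs of generic links isotopic to $K$ on which the given function differs by an arbitrarily large amount. The integer $k$ may depend on the pair.

\smallskip\noindent
\textbf{Cases vi and viii.} Any two embeddings of a finite union of arcs in $V$ are ambient isotopic. So $K$ is isotopic to a link containing $N$ disjoint translates of a small clasp, formed by the arcs
$$\varepsilon(u,0,1-u^2),\qquad \varepsilon(0,v,v^2),\qquad |u|,|v|\le2.$$
Each clasp has two extrema. It also gives a circle $u^2+v^2=1$ in $\Ga_z$, on which $e=(-u,v)$ has degree $\pm1$. Both features survive a small perturbation to a generic link. So $I_{\rm vi}$ and $I_{\rm viii}$ are unbounded.

\smallskip\noindent
\textbf{Cases vii and xi.} Let $M\ge2$ exceed the total variation of $z$ on $K$, and take $k>5M+N+1$. Push a thin finger out of one component along an embedded path that avoids $K$ and rises monotonically through $2k+1$ turns around $V$.

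Choose the path as follows in some thin horizontal slab. Its turns number $0$ and $2k$ are vertical, and its turn number $k$ crosses the flat strip between them transversally $N$ times. Let $\tilde K$ be a generic perturbation of the resulting link. Then $I_{\rm vii}(\tilde K)\ge2k$ and $I_{\rm xi}(\tilde K)\ge N$, while $I_{\rm xi}(K)=0$.

\smallskip\noindent
\textbf{Cases i and iii.} Cut the same component of $\tilde K$ away from the finger. Lift $z$ to a real function $\tilde z$ vanishing at the base of the finger, so that $-M\le\tilde z\le2k+M$. The number $a(p,q)$ differs from $\tilde z(q)-\tilde z(p)$ by $0$ or $w$, and $|w|\le M$. Therefore $a(p,q)=a(q,r)=k$ implies
$$\tilde z(p)\le3M,\qquad \tilde z(r)\ge\tilde z(q)\ge k-2M.$$
Call a point on the rising side of the finger \emph{idle} if $3M<\tilde z<k-2M$. Each level has at least $N$ idle points. Moving idle points horizontally does not change the set of special trisecants.

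Fix a special trisecant $T$. In a thin slab around its level, move $N$ idle strands horizontally, avoiding the rest of the link, until they meet this level close to the line of $T$. Keep these meeting points away from the lines of any other special trisecants in the level. We can place all $N$ points just to the left of the line of $T$, or all just to the right of it. For the two resulting links, the values of $\ind T$ differ by $2N$, and all other special trisecants have equal indices. This remains true after small perturbations to generic links, so the values of $I_{\rm i}$ differ by $2N$.

The same construction, with the tangent line at an extremum in place of the line of $T$, gives two generic links whose values of $I_{\rm iii}$ differ by $2N$.
\end{proof}

\section{Recovering a trace graph from order types}
\label{sect:OrderTypes}

\subsection{Comparing two graphs in one level}

Let $(z,e)$ and $(z,\tilde e)$ be as in Theorem~\ref{thm:OrderTypes}. Call two secants \emph{adjacent} if they have a common point. For adjacent $\si_1,\si_2$, let $\alpha_{12}\in[0,2\pi)$ be the angle from $e(\si_1)$ to $e(\si_2)$, and define $\tilde\alpha_{12}$ in the same way from $\tilde e$.

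These two angles lie in the same one of the four sets $\{0\}$, $(0,\pi)$, $\{\pi\}$, $(\pi,2\pi)$. For $(p,q)$ and $(p,r)$ this is the equality of order types. For $p^+$ and $(p,q)$ it follows from (G4) by taking a limit. Put
$$c(\si_1,\si_2)=\tilde\alpha_{12}-\alpha_{12}\in(-\pi,\pi).$$
This number is antisymmetric and does not change when a secant is reversed.

\begin{definition}
A \emph{good lift} in a level is a real function $\omega$ on its secants such that $\omega(\bar\si)=\omega(\si)$, $\tilde e=\rot_\omega\, e$, and $|\omega(\si_2)-\omega(\si_1)|<\pi$ for adjacent $\si_1,\si_2$.
\ed
\end{definition}

The last inequality is equivalent to $\omega(\si_2)-\omega(\si_1)=c(\si_1,\si_2)$.

\begin{lemma}
\label{lem:GoodLift}
Every level containing a secant has a good lift. It is unique up to adding a constant in $2\pi\Z$.
\end{lemma}

\begin{proof}
For pairwise adjacent secants we have
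\begin{equation}
\label{eq:Cocycle}
c(\si_1,\si_2)+c(\si_2,\si_3)=c(\si_1,\si_3).
\end{equation}
To see this, reverse $\si_2,\si_3$ if necessary so that $\alpha_{12},\alpha_{13}\in[0,\pi)$. Then $\alpha_{13}-\alpha_{12}$ and $\tilde\alpha_{13}-\tilde\alpha_{12}$ lie in $(-\pi,\pi)$ and are congruent to $\alpha_{23}$ and $\tilde\alpha_{23}$ modulo $2\pi$. So they have the same sign, and their difference is $c(\si_2,\si_3)$.

By \eqref{eq:Cocycle}, for each point $p$ there is a lift $\omega_p$ with the required properties on the secants through $p$. Put $m(p,q)=\omega_p(p,q)-\omega_q(p,q)\in2\pi\Z$. Applying \eqref{eq:Cocycle} to the sides of a triangle gives
$$m(p,q)+m(q,r)+m(r,p)=0.$$
Hence $m(p,q)=m_p-m_q$ for some $m_p\in2\pi\Z$, and the functions $\omega_p-m_p$ form a good lift. Uniqueness holds because any two secants of the level are joined by a chain of adjacent ones.
\end{proof}

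\subsection{Interpolating between the graphs}

\begin{proof}[Proof of Theorem~\ref{thm:OrderTypes}]
A good lift extends continuously to nearby levels. The extension is good, since limits of adjacent secants are adjacent. By Lemma~\ref{lem:GoodLift}, the good lifts therefore form a principal $2\pi\Z$-covering of the set of heights that have a secant.

This set is either a finite union of disjoint intervals or the whole circle. In the first case the covering is trivial. In the second case a twist of $\tilde e$ preserves the order types and changes the monodromy by $2\pi$. So, after a suitable twist, there is a continuous $\omega:\Ga_z\to\R$ that is good in every level.

Put $e_s=\rot_{s\omega}\,e$ for $0\le s\le1$. The angle between adjacent secants is then $(1-s)\alpha_{12}+s\tilde\alpha_{12}$, which stays in the same one of the four sets. So $e_s$ has the same order types as $e$. It satisfies the triangle condition, (G2) and the first part of (G4).

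At a trisecant, the angles $\alpha_{12}$ and $\tilde\alpha_{12}$ cross a multiple of $\pi$ with nonzero speeds of the same sign. This gives (G3) for $e_s$. Let $p$ be an extremum and let $q\ne p$ lie in its level. The angular speeds of $e(q,u)$ and $\tilde e(q,u)$ at $u=0$ are nonzero, and both have the sign of $\De(q,-u,u)$ for small $u>0$. This gives the second part of (G4).

Thus $(z,e_s)$ is an isotopy. The statement about links follows from Theorem~\ref{thm:Moves}a.
\end{proof}

\end{document}
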